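\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\Be}{\mathsf{Be}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\mar}{\mathrm{mar}}
\newcommand{\oas}{\mathrm{oas}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\hold}{\mathrm{hold}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
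\DeclareMathOperator{\osc}{osc}

\allowdisplaybreaks

\title{\bf Gibbs sampling for mixtures with arbitrary priors: conditional samplers match marginal samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marginal Gibbs samplers for mixture models are regarded as faster than conditional ones, but they need a tractable partition law and move one observation at a time. We bound the gain from marginalization for every prior on the mixing distribution, in terms of the likelihood ratios of the kernel and the complexity of the mixture densities. First, the standard conditional sampler on $n$ observations is as fast, up to an explicit factor, as the marginal sampler on slightly more observations. For Gaussian location mixtures on a compact parameter set, and data generated from the model, it follows that marginal, ordered allocation and conditional samplers have the same polynomial order of convergence, whatever the prior. Second, we introduce a conditional sampler that holds out a few observations at random. It allocates the data in parallel and never evaluates the partition law. On every data set and for every bounded functional, its integrated autocorrelation time is controlled by that of the fully collapsed sampler. For analytic kernels with bounded likelihood ratios the loss is polylogarithmic in $n$ under Dirichlet, Pitman--Yor, geometric and exchangeable stick-breaking priors, and for mixtures of finite mixtures. Examples show that a logarithmic loss for the standard sampler, and a dependence on the likelihood ratios, cannot be avoided.
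\end{abstract}

\section{Introduction}\label{sec:1}

Anyone fitting a Bayesian mixture model has to decide whether to integrate out the mixing distribution. {\it Marginal} samplers do so \citep{Esc:Wes:95,Nea:00,Fav:Teh:13,Mil:Har:18}. They usually have the smallest autocorrelations in experiments, but they are sequential, and they require the exchangeable partition probability function (EPPF) of the prior. {\it Conditional} samplers keep the mixing distribution in the state of the chain \citep{Ish:Jam:01,Pap:Rob:08,Kall:etal:11}. They can allocate all observations at once, and they apply to priors without a usable EPPF, such as the geometric process \citep{Fue:etal:10} and exchangeable stick-breaking processes \citep{Gil:Men:23}. The ordered allocation sampler of \citet{Deb:Gil:23}, refined by \citet{Gil:etal:25}, aims at the generality of the second class with the efficiency of the first. The evidence for its efficiency is empirical, and it gives up parallel allocation, a drawback that its authors leave for future work.

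The available theory points in one direction. Collapsing does not slow down a Gibbs sampler \citep{Liu:94}, and \citet{Asc:etal:25} prove such a domination for finite mixtures. Other work concerns the cost of an iteration \citep{Fra:Gaf:26}, or parallel schemes for priors built from completely random measures \citep{Dub:etal:20}. The question that motivates the ordered allocation sampler is the opposite one: for a general prior, how much can be lost by \emph{not} marginalizing? We know of no published bound.

This paper gives two answers, neither of which assumes anything about the prior. The first concerns existing algorithms. The conditional sampler on $n$ observations is at most $O(Ln/\ell)$ times slower than the marginal sampler on $n+\ell$ observations. Here $L$ bounds the likelihood ratios of the kernel, and $\ell$ must be small enough that the added data barely change the posterior. For smooth kernels in fixed dimension, and data from the model, $n/\ell$ can be taken polylogarithmic. Marginal, ordered allocation and conditional samplers then share the same exponent of convergence.

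The second answer holds on the same data, which may be arbitrary, and the competitor is the sampler that integrates out weights, atoms and hyperparameters alike. We modify the conditional sampler by leaving a few observations unallocated at each iteration, with probabilities chosen so that their likelihood cancels. The resulting {\it hold-out sampler} is an exact Gibbs sampler with parallel allocation. Functional by functional, it matches the collapsed sampler up to a factor $O(L^2(\Lambda+\log n))$, where $\Lambda$ is the logarithm of the ratio between the maximum likelihood and the marginal likelihood. When $L$ is bounded and $\Lambda$ is polylogarithmic, a sweep of $n$ sequential updates can thus be replaced by polylogarithmically many parallel rounds, without access to the EPPF.

The closest precedent for the proofs is \citet{Lee:23}. He showed that resampling a random block of $k$ coordinates is at least of order $k$ times faster than resampling one, by erasing coordinates one after the other, and he combined this with rejection sampling to parallelize the dynamics of spin systems. Our main lemma develops that argument. It applies to each test function separately, and it lets the erasure probabilities depend on the unknown state, which is what makes the hold-out sampler tractable. Indicators whose probabilities depend on the parameter are also used, for the purpose of subsampling, by \citet{Mac:Ada:14}.

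Section~\ref{sec:2} defines the samplers and the measure of speed. Section~\ref{sec:3} contains the comparison theorems and the new algorithm. Section~\ref{sec:4} evaluates the bounds for common models and gives lower bounds, and Section~\ref{sec:5} discusses their scope. All proofs are in the Appendix.

\section{Mixture models and their Gibbs samplers}\label{sec:2}

Let $\Pi$ be a prior on the discrete probability measures $P=\sum_{j=1}^m p_j\delta_{x_j}$ over a Borel space $\X$, where $m$ may be finite, infinite or random. Given a kernel $g(\cdot\mid x)$ of densities on a Borel space $\Y$, consider the model
\begin{equation}\label{eq:model}
P\sim\Pi,\qquad \theta_i\mid P\overset{\rm iid}{\sim}P,\qquad y_i\mid\theta_i\sim g(\cdot\mid\theta_i),
\end{equation}
and write $f_P(y)=\int g(y\mid x)P(\ddr x)$. The main examples are species sampling models \citep{Pit:96}, whose atoms are iid from a diffuse measure $\nu$ and independent of the weights. This structure is used only in Section~\ref{sec:4} and in describing the algorithms.

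Let $\pi$ be the posterior law of $(P,\theta_1,\ldots,\theta_n)$ given $y_1,\ldots,y_n$. Unless stated otherwise, $\Esp$ and $\Var$ refer to $\pi$. For $A\subset[n]=\{1,\ldots,n\}$, let $\rho_A$ be the partition of $A$ generated by the ties among $\theta_A=(\theta_i)_{i\in A}$. We abbreviate $\rho=\rho_{[n]}$, and the subscript $-i$ stands for $[n]\setminus\{i\}$. Under $\pi$, given $P$, the $\theta_i$ are independent with laws
\begin{equation}\label{eq:alloc}
\pi(\theta_i\in\ddr x\mid P)=g(y_i\mid x)P(\ddr x)/f_P(y_i).
\end{equation}

We compare four samplers, each specified by its Dirichlet form. The first three run in continuous time and update each observation at rate one, so that a unit of time corresponds to a sweep.
\begin{enumerate}[a)]
\item The {\it collapsed sampler} \citep[Algorithm 3 of][]{Nea:00} has state $\rho$, and redraws it given $\rho_{-i}$:
\[
\clE_\col(G)=\sum\nolimits_i\Esp\Var(G\mid\rho_{-i}).
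\]
\item The {\it marginal sampler} \citep[Algorithm 2 of][]{Nea:00} has state $\theta_{[n]}$. It redraws $\theta_i$ given $\theta_{-i}$ and, at rate one, the distinct values given $\rho$:
\[
\clE_\mar(G)=\sum\nolimits_i\Esp\Var(G\mid\theta_{-i})+\Esp\Var(G\mid\rho).
\]
\item The {\it ordered allocation sampler} has state $(\xi_i)_{i\le n}$ with $\xi_i=(\theta_i,P(\{\theta_i\}))$. This is equivalent to recording $\rho$ together with the atoms $\tilde x_j$ and weights $\tilde p_j$ of the occupied components in order of appearance. We take it in random-scan form,
\[
\clE_\oas(G)=\sum\nolimits_i\Esp\Var(G\mid\xi_{-i})+\Esp\Var(G\mid\rho).
\]
For a species sampling model, $i$ joins a component occupied by the other observations with probability proportional to $\tilde p_jg(y_i\mid\tilde x_j)$, and a new one with probability proportional to $(1-\sum_j\tilde p_j)\int g(y_i\mid x)\nu(\ddr x)$. This is the allocation step of \citet{Gil:etal:25} with the new atom integrated out.
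\item The {\it conditional sampler} has state $P$. An iteration draws all the $\theta_i$ in parallel from \eqref{eq:alloc}, and then redraws $P$ given $\rho$:
\[
\clE_\con(F)=\Esp\Var(F\mid\rho).
\]
\end{enumerate}

Write $\osc(F)=\sup F-\inf F$. For $\delta\ge0$, the {\it relaxation time at precision $\delta$} of a sampler is the least $T=T(\delta)\in[1,\infty]$ such that
\begin{equation}\label{eq:wpi}
\Var(F)\le T\,\clE(F)+\delta\osc(F)^2
\end{equation}
for all bounded measurable functions $F$ of its state. This is a weak Poincar\'e inequality \citep{Roc:Wan:01,And:etal:22}, and $T(0)$ is the inverse spectral gap, truncated below at one. All our transition operators $K$ are positive semidefinite, so iterating \eqref{eq:wpi} gives $\Var(K^kF)\le e^{-k/T}\Var(F)+\delta\osc(F)^2$. Hence a chain whose initial density with respect to the posterior is at most $M$ is within total variation distance $\{M(e^{-k/T}+\delta)\}^{1/2}$ of it at time $k$.

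The familiar advantage of collapsing takes the following form.

\begin{proposition}\label{prop:order}
For every prior, data set and $\delta\ge0$,
\[
T_\col(\delta)\le T_\mar(\delta)\le T_\oas(\delta)\le 2T_\con(\delta)+1 .
\]
\end{proposition}

Our concern is with inequalities in the other direction. These involve a number $L\ge1$ such that
\begin{equation}\label{eq:L}
0<g(y_i\mid x)\le L\,g(y_i\mid x')\qquad\text{for all }i\le n\text{ and }x,x'\in\X .
\end{equation}
We write $L_n$ for the least such number, and $h^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$ for the squared Hellinger distance.

\section{Conditional samplers with marginal efficiency}\label{sec:3}

A conditional sampler is slow when some function of $P$ is nearly determined by the allocations. That same function slows down a marginal sampler if it stays nearly determined after a fraction of the allocations has been erased. We close the gap between these two statements in two ways: by giving the marginal sampler a few spare observations, or by erasing allocations within the conditional sampler.

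\subsection{The standard conditional sampler}\label{sec:standard}

\begin{theorem}\label{theo:shift}
Let $\Pi$ be any prior and let $y_1,\ldots,y_n$ satisfy \eqref{eq:L}. Fix $0\le\delta\le1/8$, $T\ge1$ and an integer $\ell$ with $16L\log(4000LnT)\le\ell\le n$. Suppose that:
\begin{enumerate}[i.]
\item there is a set $\clP_0$ with $\pi(P\in\clP_0)\ge1-\delta$ such that $h^2(f_P,f_{P'})\le1/(64\ell)$ for all $P,P'\in\clP_0$;
\item when $y_{n+1},\ldots,y_{n+\ell}$ are drawn from the posterior predictive distribution, on an event of probability at least $3/4$ the marginal sampler for $y_1,\ldots,y_{n+\ell}$ has $T_\mar(\delta)\le T$.
\end{enumerate}
Then the conditional sampler for $y_1,\ldots,y_n$ satisfies
\[
T_\con(34\delta)\le 2000\,L\,\frac n\ell\,T .
\]
\end{theorem}

For data generated from the model, condition \emph{i} can be verified without any knowledge of the prior. Let $e^{H_n}$ be the smallest number of functions $\bar f_k$, each with integral at most $1+n^{-2}$, such that for every probability measure $P$ on $\X$ there is a $k$ with $f_P\le\bar f_k$. The bracketing entropy $H_n$ depends on the kernel alone. Define the {\it exponent} of a sampler as the infimum of the numbers $a$ such that, for data drawn from \eqref{eq:model},
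\[
\Prob\big[T(n^{-k})\le n^a\big]\to1\quad\text{as }n\to\infty,\text{ for every }k\geq 1.
\]
The exponent is infinite if there is no such $a$.

\begin{theorem}\label{theo:exponent}
Suppose that $H_n=n^{o(1)}$, and that $\log L_n/\log n\to0$ in probability. Then, for every prior $\Pi$, the marginal sampler, the ordered allocation sampler and the conditional sampler have the same exponent.
\end{theorem}

The proof applies Theorem~\ref{theo:shift} with $n/\ell$ of order $H_n+\log n$, so the factor lost is $O(L_n(H_n+\log n))$.

\begin{remark}
The kernel of the added observations enters the proof of Theorem~\ref{theo:shift} only through condition \emph{i}. If they are missing, so that their likelihood is constant, that condition is not needed and we may take $\delta=0$ and $\ell=n$. Let $T$ be the relaxation time $T_\mar(0)$ for the data padded with $n$ missing values. Then $T_\con(0)\le2000LT$ whenever $n\ge16L\log(4000LnT)$. This comparison of spectral gaps involves neither the dimension nor the entropy.
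\end{remark}

\subsection{The hold-out sampler}\label{sec:holdout}

We now compare samplers on the same data. Choose reference values $c_1,\ldots,c_n>0$ with
\begin{equation}\label{eq:c}
\sum_{i=1}^n\frac{g(y_i\mid x)}{c_i}\le n\quad\text{and}\quad \frac1L\le\frac{g(y_i\mid x)}{c_i}\le L,\qquad x\in\X,\ i\le n .
\end{equation}
If $\X$ is compact and $g$ is continuous in $x$, the best choice is $c_i=f_{\hat P}(y_i)$, where $\hat P$ maximizes the likelihood over all probability measures on $\X$. The first inequality in \eqref{eq:c} is then the optimality condition of this convex problem \citep{Lin:83}, and the second follows from \eqref{eq:L}. Put
\begin{equation}\label{eq:Lambda}
r_i(P)=\frac{f_P(y_i)}{c_i},\qquad \Lambda=-\log\int\prod_{i=1}^nr_i(P)\,\Pi(\ddr P).
\end{equation}
Since $\sum_ir_i\le n$, we have $\prod_ir_i\le1$ and $\Lambda\ge0$. With the choice above, $e^{\Lambda}$ is the maximum likelihood divided by the marginal likelihood. The sampler has one tuning parameter, $t>0$.

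\subsubsection*{Updating of the allocations:}
Independently for $i\le n$, hold out the $i$th observation with probability $t/(r_i(P)+t)$, and otherwise draw $\theta_i$ from \eqref{eq:alloc}. Let $S$ be the set of held-out indexes, and retain only $S$ and the partition $\rho_{S^c}$.

\subsubsection*{Updating of the mixing distribution:}
Discard the observations in $S$. Draw $P'$ from the posterior given $\rho_{S^c}$ and $(y_i)_{i\notin S}$, exactly as the conditional sampler would for this smaller data set. Accept $P'$ with probability
\begin{equation}\label{eq:accept}
a(P')=\prod_{i=1}^n\frac{(1+t)\,r_i(P')}{r_i(P')+t},
\end{equation}
and repeat the draw until one is accepted.

\medskip

The probability of holding out $S$ is proportional to $a(P)/\prod_{i\in S}f_P(y_i)$, whose denominator cancels the likelihood of the unallocated observations. The second step is therefore a draw from a full conditional distribution. For an infinite mixture it involves no approximation: once $J$ atoms have been revealed, $f_P(y_i)$ is known up to $(1-\sum_{j\le J}p_j)\sup_xg(y_i\mid x)$, so each comparison with a uniform variable is almost surely settled after finitely many atoms, as in \citet{Pap:Rob:08}.

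\subsubsection*{Efficiency:}
Let $u(P,\rho)$ be a bounded functional, such as the number of occupied components or the deviance, scaled so that $\Var(u)=1$. The collapsed sampler estimates its mean by averaging $\bar u=\Esp[u\mid\rho]$ along a stationary path $(\rho(z))_{z\ge0}$. Its asymptotic variance per sweep is $2\tau_\col(u)$, where
\[
\tau_\col(u)=\int_0^\infty\Cov\big(\bar u(\rho(0)),\bar u(\rho(z))\big)\,\ddr z .
\]
At iteration $l$ the hold-out sampler reports $u_l=u(P_l,\rho_l)$, with $\rho_l$ drawn afresh from \eqref{eq:alloc} given the current state $P_l$. In stationarity, the average of $N$ reports has variance at most $2\tau^N_\hold(u)/N$, where
\[
\tau^N_\hold(u)=\frac12+\sum_{l=1}^{N-1}\Cov(u_0,u_l).
\]
These integrated autocorrelation times are the criterion used in the experiments of \citet{Kall:etal:11} and \citet{Deb:Gil:23}.

\begin{theorem}\label{theo:holdout}
Let $\Pi$ be any prior, and let the data and reference values satisfy \eqref{eq:c}. For $s\ge1$ set
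\[
t=\frac1{6L(\Lambda+s)},\qquad \kappa=39L^2(\Lambda+s).
\]
Then the following hold.
\begin{enumerate}[i.]
\item We have $a\le1$, and the hold-out sampler is reversible with respect to the posterior of $P$. In stationarity it makes fewer than two draws of $P'$ per iteration on average.
\item If $\Var(u)=1$ and $s\ge\log\{nN^2\osc(u)^2\}$, then
\[
\tau^N_\hold(u)\le9+3\kappa\,\tau_\col(u).
\]
\item If $\delta>0$ and $s\ge\log\{nT_\col(\delta)/\delta\}$, then
\[
T_\hold(6\delta)\le3\kappa\,T_\col(\delta).
\]
\end{enumerate}
\end{theorem}

Part \emph{ii} does not require the collapsed sampler to mix well as a whole. Any single functional that it estimates efficiently is also estimated efficiently by the hold-out sampler. To tune $t$ it suffices to have an upper bound on $\Lambda$, since overestimating $\Lambda$ amounts to increasing $s$.

\section{Examples}\label{sec:4}

It remains to bound $H_n$ and $\Lambda$. Let $\X$ be a compact cube in $\R^d$. We call the kernel {\it regular on} $\Y_0\subset\Y$ if it is bounded away from zero on $\Y_0\times\X$, and if the functions $x\mapsto g(y\mid x)$, $y\in\Y_0$, extend holomorphically, with a common bound, to a fixed complex neighbourhood of $\X$. For data in $\Y_0$, \eqref{eq:L} then holds with a constant $L$. For instance, a Gaussian kernel with mean and variance in compact intervals, the latter excluding zero, is regular on every bounded set.

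We consider the five families of weights in the simulation study of \citet{Deb:Gil:23}, with arbitrary fixed hyperparameters. Each has a representation $p_j=v_j\prod_{l<j}(1-v_l)$. The Dirichlet and Pitman--Yor processes have independent $v_j\sim\Be(1-\sigma,\vartheta+j\sigma)$. Mixtures of finite mixtures have, given $m$, independent $v_j\sim\Be(1+\gamma,(m-j)\gamma)$ for $j<m$; we assume that the prior probability of each $m\ge2$ is at least $e^{-Cm\log m}$. In the geometric process all the $v_j$ equal a single Beta variable. In the exchangeable stick-breaking process they are a sample from a Dirichlet process with Beta base measure.

\begin{proposition}\label{prop:size}
Let $\X$ be a compact cube in $\R^d$, let $g$ be continuous in $x$, and take $c_i=f_{\hat P}(y_i)$.
\begin{enumerate}[i.]
\item For any prior and data drawn from \eqref{eq:model}, $\Lambda\le H_n+1+z$ with probability at least $1-e^{-z}$, for every $z>0$.
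\item We have $H_n=O(\log^{d+1}n)$ if the kernel is regular on $\Y$, and also if $g(\cdot\mid x)=\mathsf N(x,I_d)$. In the second case $\log L_n=O(\sqrt{\log n})$ in probability for data drawn from \eqref{eq:model}.
\item Suppose that the kernel is regular on $\Y_0$ and that $\nu$ has a density bounded away from zero on $\X$. For each of the five families, $\Lambda=O(\log^{d+2}n)$ uniformly over all data sets in $\Y_0^n$.
\end{enumerate}
\end{proposition}

Theorem~\ref{theo:exponent} therefore applies to both kernels in \emph{ii}, under every prior. When $N$, $\osc(u)$, $T_\col(\delta)$ and $1/\delta$ are at most polynomial in $n$, we may take $s=O(\log n)$ in Theorem~\ref{theo:holdout}. Its factor $\kappa$ is then as follows.

\begin{center}
\begin{tabular}{llll}
\hline
Kernel & Prior & Data & $\kappa$\\ \hline
regular on $\Y$ & any & from the model & $O(\log^{d+1}n)$\\
Gaussian location & any & from the model & $\exp\{O(\sqrt{\log n})\}$\\
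regular on $\Y_0$ & the five families & any in $\Y_0^n$ & $O(\log^{d+2}n)$\\ \hline
\end{tabular}
\end{center}

The next result shows that some loss is inevitable, already for mixtures with at most two components.

\begin{proposition}\label{prop:lower}
\begin{enumerate}[i.]
\item For every large $n$ there is a species sampling prior such that, for a kernel not depending on $x$, we have $T_\con(1/20)\ge n/5$ on $n$ observations, whereas $T_\mar(0)=O(n/\log n)$ for every sample size between $n$ and $n+n/\log n$.
\item For every $L\ge2$ there are a species sampling prior and two observations satisfying \eqref{eq:L}, with $T_\col(0)=1$, such that the following holds. The events $m=1$ and $m=2$ both have posterior probability at least $1/10$. Yet, started from $m=1$, the conditional and the hold-out samplers need at least $L$ draws of the mixing distribution on average to reach $m=2$.
\end{enumerate}
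\end{proposition}

By part \emph{i}, the two standard samplers are not equivalent up to a universal constant, and the factor $n/\ell$ in Theorem~\ref{theo:shift} has the right order when $\ell\asymp n/\log n$. By part \emph{ii}, no comparison valid for all priors can be free of $L$.

\section{Discussion}\label{sec:5}

For the kernels of Section~\ref{sec:4}, an intractable EPPF is not a reason to expect a worse order of convergence. Sequential allocation is not needed either, since the hold-out sampler attains the efficiency of the collapsed sampler, up to the factor $\kappa$, with block updates.

These results are comparisons, and they do not assert that any of the samplers mixes rapidly. They concern stationary or warm starts and random-scan updates. They also count an exact draw of $P$ given a partition as one operation. Such a draw is elementary when the atoms have a conjugate prior and the size-biased weights have a simple stick-breaking form. If it is replaced by an inner Markov chain, as in the second algorithm of \citet{Deb:Gil:23} or in slice samplers, the mixing of that chain has to be controlled separately. Finally, the unbounded normal--inverse-gamma base measure is covered only after truncation to a compact set.

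Two questions remain open. We do not know whether, for a species sampling prior and bounded $L$, the unmodified conditional sampler can be polynomially slower than a rapidly mixing marginal sampler on the very same data. We also do not know whether a factor of order $\Lambda$ is necessary for every algorithm that uses the prior only through draws of $P$ given a partition.

\newpage
\appendix
\numberwithin{equation}{section}

\begin{center}
{\Large\bf Appendix}
\end{center}

\section{An erasure inequality}\label{app:erasure}

The following lemma is the basis of both comparisons. It says that a function which can be predicted after a random erasure is close to a function that is insensitive to every single coordinate.

\begin{lemma}\label{lem:erasure}
On a probability space, let $(\clF_A)_{A\subset[n]}$ be $\sigma$-fields that increase with $A$. Let $r_1,\ldots,r_n$ be positive random variables such that, almost surely,
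\[
r_i\le\bar r,\qquad \sum_{i=1}^n\frac{(r_i-1)^2}{r_i}\le B ,
\]
for constants $\bar r$ and $B$. For $t>0$, $S\subset[n]$ and a bounded random variable $F$, put
\[
\omega_t(S)=\prod_{i\in S}\frac t{r_i+t}\prod_{i\notin S}\frac{r_i}{r_i+t},\qquad
V_t=\min\sum_S\Esp\big[\omega_t(S)(F-F_S)^2\big],
\]
where the minimum is over $\clF_{S^c}$-measurable variables $F_S$. For every $t_0>0$ there are an $\clF_{[n]}$-measurable $G$ and $\clF_{-i}$-measurable $G_i$, all with values in $[\inf F,\sup F]$, such that
\[
\Esp(F-G)^2\le e^{3Bt_0}V_{t_0},\qquad
\sum_{i=1}^n\Esp(G-G_i)^2\le\frac{2(\bar r+t_0)}{t_0}\,e^{3Bt_0}V_{t_0}.
\]
\end{lemma}

\begin{proof}
The minimum is attained at $F_S=\Esp[\omega_t(S)F\mid\clF_{S^c}]/\Esp[\omega_t(S)\mid\clF_{S^c}]$, which we take with values in $[\inf F,\sup F]$. The residual $R_S=F-F_S$ satisfies
\begin{equation}\label{eq:orth}
\Esp[\omega_t(S)R_SY]=0\quad\text{for every bounded $\clF_{S^c}$-measurable }Y.
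\end{equation}
The assumptions imply $r_i\ge1/(B+2)$. On compact subsets of $t>0$, the weights $\omega_t(S)$ are therefore bounded away from zero and have uniformly bounded derivatives in $t$. Hence $t\mapsto F_S$ is continuously differentiable in $L^\infty$, and by \eqref{eq:orth} its derivative does not contribute to $V_t'$. With $\lambda_i=1/(r_i+t)$, differentiating the $i$th factor of $\omega_t$ gives
\[
V_t'=\sum_i\sum_{S\not\ni i}\Esp\big[\lambda_i\,\omega_t(S)\,(R_{S\cup\{i\}}^2-R_S^2)\big].
\]
For $i\notin S$, the difference $\Delta_{S,i}=F_S-F_{S\cup\{i\}}$ is $\clF_{S^c}$-measurable, and $R_{S\cup\{i\}}^2-R_S^2=\Delta_{S,i}^2+2R_S\Delta_{S,i}$. By \eqref{eq:orth}, in the cross term we may replace $\lambda_i$ by $\lambda_i-\bar\lambda$, where $\bar\lambda=1/(1+t)$. Moreover,
\[
2(\lambda_i-\bar\lambda)R_S\Delta_{S,i}\ge-\frac{\lambda_i}2\Delta_{S,i}^2-\frac{2(\lambda_i-\bar\lambda)^2}{\lambda_i}R_S^2
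\]
and
\[
\frac{(\lambda_i-\bar\lambda)^2}{\lambda_i}=\frac{(r_i-1)^2}{(r_i+t)(1+t)^2}\le\frac{(r_i-1)^2}{r_i}.
\]
Consequently
\[
V_t'\ge\tfrac12J_t-2BV_t,\qquad J_t=\sum_i\sum_{S\not\ni i}\Esp\big[\lambda_i\,\omega_t(S)\Delta_{S,i}^2\big].
\]
Thus $(e^{2Bt}V_t)'\ge J_t/2\ge0$. It follows that $V_t\le e^{2Bt_0}V_{t_0}$ for $t\le t_0$, and that $\int_0^{t_0}J_t\,\ddr t\le2e^{2Bt_0}V_{t_0}$. Fix $t\in(0,t_0]$ with $J_t\le2e^{2Bt_0}V_{t_0}/t_0$.

We now average over $S$ with the nonrandom probabilities $w(S)=t^{|S|}(1+t)^{-n}$, setting
\[
G=\sum_Sw(S)F_S,\qquad G_i=\sum_Sw(S)F_{S\cup\{i\}} .
\]
These have the required measurability and range. A direct computation gives
\[
\sum_S\frac{w(S)^2}{\omega_t(S)}=\prod_{i=1}^n\Big(1+\frac{t(r_i-1)^2}{(1+t)^2r_i}\Big)\le e^{Bt_0}.
\]
Since $F-G=\sum_Sw(S)R_S$ and $G-G_i=\sum_{S\not\ni i}w(S)\Delta_{S,i}$, the Cauchy--Schwarz inequality yields
\[
(F-G)^2\le e^{Bt_0}\sum_S\omega_t(S)R_S^2,\qquad
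(G-G_i)^2\le e^{Bt_0}(\bar r+t_0)\sum_{S\not\ni i}\lambda_i\,\omega_t(S)\Delta_{S,i}^2 .
\]
Taking expectations and using the bounds on $V_t$ and $J_t$ completes the proof.
\end{proof}

\section{Proofs of Proposition \ref{prop:order} and Theorem \ref{theo:shift}}\label{app:shift}

\subsection*{Proof of Proposition \ref{prop:order}:}

Further conditioning decreases expected conditional variances. Hence $\clE_\mar\le\clE_\col$ on functions of $\rho$, and $\clE_\oas\le\clE_\mar$ on functions of $\theta_{[n]}$. This gives the first two inequalities.

Let $G$ be a bounded function of $(\xi_i)$ and let $F=\Esp[G\mid P]$. Now $\xi_{-i}$ is a function of $(P,\theta_{-i})$, and the $\theta_i$ are independent given $P$. By the Efron--Stein inequality,
\[
\clE_\oas(G)\ge\Esp\Var(G\mid P)+\Esp\Var(G\mid\rho).
\]
Therefore $\clE_\con(F)\le\Esp(F-\Esp[G\mid\rho])^2\le2\clE_\oas(G)$, and
\[
\Var(G)=\Esp\Var(G\mid P)+\Var(F)\le\{1+2T_\con(\delta)\}\clE_\oas(G)+\delta\osc(G)^2 .\tag*{\qed}
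\]

\subsection*{Proof of Theorem \ref{theo:shift}:}

Fix a bounded function $F$ of $P$, and write $\hat F(\rho)=\Esp[F\mid\rho]$. Enlarge the probability space by drawing, given $P$ and independently of $\theta_{[n]}$, iid pairs $(\theta_j,y_j)_{j>n}$ from the model. We keep the notation $\Esp$ on this space. The vector $y'=(y_{n+1},\ldots,y_{n+\ell})$ has the posterior predictive law. Given $y'$, the law of $(P,\theta_{[n+\ell]})$ is the posterior based on all $n+\ell$ observations.

Apply Lemma~\ref{lem:erasure} with index set $[n+\ell]$, $\clF_A=\sigma(\theta_A,y')$, $r_i\equiv1$, $B=0$ and $t_0=\ell/(16Ln)\le1/16$. Then $V_{t_0}$ is the least mean squared error in predicting $F$ from $(S,\theta_{S^c},y')$, where $S$ contains each index independently with probability $t_0/(1+t_0)$.

\emph{Step 1: the added observations can replace the erased ones.} We show that
\begin{equation}\label{eq:W}
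V_{t_0}\le W:=\clE_\con(F)+2e^{-\ell/(16L)}\Var(F).
\end{equation}
Randomizing a predictor cannot lower its mean squared error, so it suffices to exhibit a randomized one. For $i\in[n]\setminus S$ put $\theta_i^*=\theta_i$. Take the indexes $i\in S\cap[n]$ in turn, and scan the indexes $j>n$ not yet examined. Reject $j$ if $j\in S$, and otherwise accept it with probability $g(y_i\mid\theta_j)/\sup_xg(y_i\mid x)$. At the first acceptance put $\theta_i^*=\theta_j$. For the moment, let the scan continue beyond $n+\ell$ if necessary, extending $S$ in the same way. Given $P$, the $\theta_i^*$ are independent with the laws \eqref{eq:alloc}. If $\rho^*$ is their partition, then $(P,\rho^*)$ has the law of $(P,\rho)$, and $\Esp(F-\hat F(\rho^*))^2=\clE_\con(F)$.

Each trial succeeds with conditional probability at least $1/(2L)$, whatever $P$ is, and $|S\cap[n]|$ is binomial with mean at most $\ell/(16L)$. By Chernoff's bounds, the conditional probability given $P$ that the scan passes $n+\ell$ is at most
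\[
\Prob\Big[|S\cap[n]|>\frac\ell{4L}\Big]+\Prob\Big[\mathsf{Bin}\Big(\ell,\frac1{2L}\Big)<\frac\ell{4L}\Big]\le2e^{-\ell/(16L)} .
\]
Predict $F$ by $\Esp F$ on that event, and by $\hat F(\rho^*)$ otherwise. This proves \eqref{eq:W}.

\emph{Step 2: a test function for the marginal sampler.} The lemma provides $G=G(\theta_{[n+\ell]},y')$ with $\Esp(F-G)^2\le W$ and $\sum_i\Esp(G-G_i)^2\le2(1+t_0)W/t_0$. Since $\hat F(\rho)$ is a function of $\rho_{[n+\ell]}$, we also have
\[
\Esp\Var(G\mid\rho_{[n+\ell]},y')\le\Esp(G-\hat F(\rho))^2\le4W .
\]
Hence the Dirichlet form of $G(\cdot,y')$ for the marginal sampler on $n+\ell$ observations has expectation at most $(2+6t_0)W/t_0\le3W/t_0$. Let $\clG$ be the set of values of $y'$ in condition \emph{ii}. On $\clG$, use
\[
\Var(F\mid y')\le2\Esp[(F-G)^2\mid y']+2\Var(G\mid y')
\]
and apply \eqref{eq:wpi} to the last term. Taking expectations,
\begin{equation}\label{eq:upper}
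\Esp\big[\mathbf 1_{\clG}\Var(F\mid y')\big]\le2W+\frac{6TW}{t_0}+2\delta\osc(F)^2\le\frac{7TW}{t_0}+2\delta\osc(F)^2 .
\end{equation}

\emph{Step 3: the added observations do not reveal $F$.} Let $q_P$ be the density of $y'$ given $P$, and let $\bar q=\int q_P\,\pi(\ddr P)$. By Bayes' formula,
\[
\Esp\big[\mathbf 1_{\clG}\Var(F\mid y')\big]=\frac12\iint\{F(P)-F(P')\}^2k(P,P')\,\pi(\ddr P)\pi(\ddr P'),
\]
where $k(P,P')=\int_{\clG}q_Pq_{P'}/\bar q$. For $P,P'\in\clP_0$, the total variation distance between $q_P$ and $q_{P'}$ is at most $\sqrt\ell\,h(f_P,f_{P'})\le1/8$. It follows that $\int_{\clG}q_P\ge3/4-1/8-\delta\ge1/2$ for $P\in\clP_0$. By the Cauchy--Schwarz inequality, for almost all $P,P'\in\clP_0$,
\[
k(P,P')\ge\Big(\int_{\clG}\sqrt{q_Pq_{P'}}\Big)^2\ge\Big(\int_{\clG}\min(q_P,q_{P'})\Big)^2\ge\Big(\frac38\Big)^2>\frac18 .
\]
The complement of $\clP_0\times\clP_0$ has probability at most $2\delta$, so
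\begin{equation}\label{eq:lower}
\Esp\big[\mathbf 1_{\clG}\Var(F\mid y')\big]\ge\tfrac18\big\{\Var(F)-\delta\osc(F)^2\big\}.
\end{equation}

Combining \eqref{eq:upper} and \eqref{eq:lower} gives $\Var(F)\le896(LnT/\ell)W+17\delta\osc(F)^2$. By the lower bound on $\ell$, the second term of $W$ contributes at most $\Var(F)/2$ to the right-hand side. Therefore $\Var(F)\le1792(LnT/\ell)\,\clE_\con(F)+34\delta\osc(F)^2$.\qed

\section{Proof of Theorem \ref{theo:exponent}}\label{app:exponent}

The next lemma is a Bayesian form of the usual bracketing argument \citep[cf.][]{Won:She:95}.

\begin{lemma}\label{lem:pair}
Draw $P$ and $y_1,\ldots,y_n$ from \eqref{eq:model}, and then draw $P'$ from the posterior. For every prior and every $\eta>0$,
\[
\Prob\big[h(f_P,f_{P'})>\eta\big]\le2\exp(H_n+1-n\eta^2/2).
\]
\end{lemma}

\begin{proof}
Given the data, $P$ and $P'$ are iid. By symmetry, the probability is at most twice that of the event on which $h(f_P,f_{P'})>\eta$ and $\prod_if_{P'}(y_i)\ge\prod_if_P(y_i)$. Condition on $P$. On this event, one of the brackets $\bar f_k$ dominates a density $f$ with $h(f,f_P)>\eta$ and satisfies $\prod_i\bar f_k(y_i)\ge\prod_if_P(y_i)$. For such a bracket,
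\[
\int\sqrt{\bar f_kf_P}\le\int\sqrt{ff_P}+\Big(\int(\bar f_k-f)\Big)^{1/2}\le1-\frac{\eta^2}2+\frac1n .
\]
Markov's inequality for $\prod_i\{\bar f_k(y_i)/f_P(y_i)\}^{1/2}$ bounds the probability of the event for this bracket by $e^{1-n\eta^2/2}$. Sum over the brackets.
\end{proof}

\subsection*{Proof of Theorem \ref{theo:exponent}:}

In view of Proposition~\ref{prop:order}, it suffices to show that the exponent of the conditional sampler does not exceed that of the marginal sampler. Let $a$ be larger than the latter, fix $k\ge1$, and set
\[
\delta=n^{-k-1},\qquad D_n=H_n+(k+3)\log n,\qquad \eta^2=\frac{2D_n}n,\qquad \ell=\Big\lfloor\frac n{512D_n}\Big\rfloor .
\]
By Lemma~\ref{lem:pair} and Markov's inequality, with probability tending to one the data satisfy $(\pi\otimes\pi)\{h(f_P,f_{P'})>\eta\}\le\delta$. Some Hellinger ball of radius $\eta$ then has posterior probability at least $1-\delta$. Since $4\eta^2\le1/(64\ell)$, condition \emph{i} of Theorem~\ref{theo:shift} holds.

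The marginal sampler on $n+\ell$ observations has $T_\mar(\delta)\le T:=(2n)^a$ with probability tending to one, because $\delta\ge(n+\ell)^{-k-1}$. Under the model, the conditional law of the last $\ell$ observations given the first $n$ is the posterior predictive. So condition \emph{ii} holds with probability tending to one. The same is true of the lower bound on $\ell$, since $\ell=n^{1-o(1)}$ and $L_n=n^{o(1)}$ in probability. Theorem~\ref{theo:shift} now gives, with probability tending to one,
\[
T_\con(n^{-k})\le T_\con(34\delta)\le2000L_n\frac n\ell(2n)^a .
\]
The right-hand side is $n^{a+o(1)}$ in probability, which proves the claim.\qed

\section{Proof of Theorem \ref{theo:holdout}}\label{app:holdout}

Define
\[
\psi(P)=-\sum_i\log r_i(P),\qquad \chi(P)=\sum_i\frac{(r_i(P)-1)^2}{r_i(P)} ,
\]
so that $\pi(\ddr P)=e^{\Lambda-\psi(P)}\Pi(\ddr P)$. By \eqref{eq:c}, $\sum_i(r_i-1)\le0$ and $1/L\le r_i\le L$. For $r\ge1/L$,
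\[
r-1-\log r=\int_1^r\frac{z-1}z\,\ddr z\ge\frac{(r-1)^2}{2\max(1,r)}\ge\frac{(r-1)^2}{2Lr}.
\]
Summing over $i$, we obtain for every $P$
\begin{equation}\label{eq:chi}
\chi(P)\le2L\,\psi(P).
\end{equation}
This is the one place where the reference values are used: a mixing distribution with nearly maximal likelihood has a likelihood vector close to $(c_i)$.

\subsection*{Proof of \emph{i}:}

The function $r\mapsto\log\{(1+t)r/(r+t)\}$ is concave, vanishes at $r=1$, and has derivative $t/(1+t)$ there. Hence $\log a\le\frac t{1+t}\sum_i(r_i-1)\le0$.

Given $P$, the probability of holding out $S$ is
\[
\omega_t(S)=\frac{t^{|S|}}{(1+t)^n}\,a(P)\prod_{i\in S}\frac{c_i}{f_P(y_i)} .
\]
Under $\pi$, the law of $P$ given $\rho_{S^c}$, for a fixed $S$, is proportional to $Q(\ddr P)\prod_{i\in S}f_P(y_i)$, where $Q$ is the posterior given $\rho_{S^c}$ and $(y_i)_{i\notin S}$ alone. Multiplying by $\omega_t(S)$ shows that the law of $P$ given the random pair $(S,\rho_{S^c})$ is proportional to $a(P)Q(\ddr P)$. This is the law produced by the rejection step. The algorithm is thus a two-block Gibbs sampler. Its transition operator $K$ is self-adjoint and positive semidefinite, with Dirichlet form
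\begin{equation}\label{eq:Ehold}
\clE_\hold(F)=\Esp\Var(F\mid S,\rho_{S^c}).
\end{equation}

Given $(S,\rho_{S^c})$, the mean number of draws is $1/\int a\,\ddr Q=\Esp[1/a(P)\mid S,\rho_{S^c}]$. Its stationary mean is therefore $\Esp[1/a(P)]$. Using $1/r-1=(r-1)^2/r+(1-r)$, the inequality $1-r\le-\log r$, and \eqref{eq:chi},
\[
\log\frac1a=\sum_i\log\Big\{1+\frac t{1+t}\Big(\frac1{r_i}-1\Big)\Big\}\le\frac t{1+t}(\chi+\psi)\le\beta\psi,
\]
where $\beta=3Lt=1/\{2(\Lambda+s)\}\le1/2$. By Jensen's inequality,
\[
\Esp\,e^{\beta\psi}=e^{\Lambda}\int e^{-(1-\beta)\psi}\,\ddr\Pi\le e^{\Lambda}e^{-(1-\beta)\Lambda}\le\sqrt e<2 .\tag*{\qed}
\]

\subsection*{A test function for the collapsed sampler:}

We claim that for every bounded $F(P)$ there is a function $G(\rho)$, with $\osc(G)\le\osc(F)$, such that
\begin{equation}\label{eq:transfer}
\begin{split}
\Esp(F-G)^2&\le e\,\clE_\hold(F)+e^{-s}\osc(F)^2,\\
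\clE_\col(G)&\le\kappa\,\clE_\hold(F)+ne^{-s}\osc(F)^2 .
\end{split}
\end{equation}
Let $\clP_1=\{\psi\le\Lambda+s\}$. The formula for $\pi(\ddr P)$ gives $\pi(\clP_1^c)\le e^{-s}$. Apply Lemma~\ref{lem:erasure} under the conditional law $\pi(\cdot\mid\clP_1)$, with $\clF_A=\sigma(\rho_A)$, $\bar r=L$ and $t_0=t$. By \eqref{eq:chi} we may take $B=2L(\Lambda+s)$, so that $3Bt=1$. The predictor $\Esp[F\mid S,\rho_{S^c}]$ is a competitor in the definition of $V_t$, so \eqref{eq:Ehold} gives $\pi(\clP_1)V_t\le\clE_\hold(F)$. As $t\le L/6$,
\[
\frac{2e(L+t)}t\le14e\,L^2(\Lambda+s)\le\kappa .
\]
The lemma therefore yields $G(\rho)$ and $G_i(\rho_{-i})$, with values in $[\inf F,\sup F]$, such that
\[
\Esp\big[\mathbf 1_{\clP_1}(F-G)^2\big]\le e\,\clE_\hold(F),\qquad \sum_i\Esp\big[\mathbf 1_{\clP_1}(G-G_i)^2\big]\le\kappa\,\clE_\hold(F).
\]
Outside $\clP_1$, each of these squares is at most $\osc(F)^2$. Since $\clE_\col(G)\le\sum_i\Esp(G-G_i)^2$, we obtain \eqref{eq:transfer}.

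\subsection*{Proof of \emph{ii}:}

Assume that $\Esp u=0$ and that $\tau=\tau_\col(u)$ is finite. Expanding in eigenfunctions of the collapsed sampler, the Cauchy--Schwarz inequality gives
\[
\Esp[uG]=\Esp[\bar uG]\le\{\tau\,\clE_\col(G)\}^{1/2}\quad\text{for every }G(\rho).
\]
Put $F_0=\Esp[u\mid P]$, $F=\sum_{l=0}^{N-1}K^lF_0$ and $\Sigma=\Esp[uF]$. For $l\ge1$ we have $\Cov(u_0,u_l)=\Esp[F_0K^lF_0]$, and these terms are nonnegative for all $l\geq 0$. It follows that
\[
\tau^N_\hold(u)\le\tfrac12+\Sigma,\qquad \clE_\hold(F)=\Esp[F(F_0-K^NF_0)]\le\Sigma .
\]
Also $\osc(F)\le N\osc(u)$, so the assumption on $s$ gives $ne^{-s}\osc(F)^2\le1$. With $G$ as in \eqref{eq:transfer},
\[
\Sigma=\Esp[u(F-G)]+\Esp[uG]\le\big(\sqrt e+\sqrt{\kappa\tau}\big)\sqrt\Sigma+1+\sqrt\tau .
\]
An inequality $\Sigma\le b_1\sqrt\Sigma+b_2$ implies $\Sigma\le b_1^2+2b_2$. Hence $\Sigma\le2e+3+(2\kappa+1)\tau$, and $\tau_\hold^N(u)\le9+3\kappa\tau$.\qed

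\subsection*{Proof of \emph{iii}:}

Let $T=T_\col(\delta)$. By \eqref{eq:transfer} and \eqref{eq:wpi},
\begin{align*}
\Var(F)&\le2\Esp(F-G)^2+2\Var(G)\\
&\le(2e+2\kappa T)\,\clE_\hold(F)+\{2(1+nT)e^{-s}+2\delta\}\osc(F)^2 .
\end{align*}
The first coefficient is at most $3\kappa T$, and the second is at most $6\delta$.\qed

\section{Proof of Proposition \ref{prop:size}}\label{app:size}

Part \emph{i} is the argument of \citet{Sht:87}, and the moment approximations follow \citet{Gho:Vaa:01}. Below, $C$ denotes positive constants that do not depend on $n$ or on the data.

\subsection*{Proof of \emph{i}:}
Let $Z(y)$ be the marginal density of the data and let $\hat Z(y)=\sup_P\prod_if_P(y_i)$. Then $\hat Z(y)\le\sum_k\prod_i\bar f_k(y_i)$, so $\int\hat Z\le e^{H_n}(1+n^{-2})^n\le e^{H_n+1}$. Since $e^\Lambda=\hat Z/Z$, we get $\Esp\,e^{\Lambda}\le e^{H_n+1}$ when the data have density $Z$. Markov's inequality concludes.\qed

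\subsection*{Proof of \emph{ii}:}
In both cases there is an expansion over multi-indexes $\alpha$,
\begin{equation}\label{eq:expansion}
g(y\mid x)=\sum_\alpha b_\alpha(y)\phi_\alpha(x),\qquad |\phi_\alpha|\le1\text{ on }\X,\qquad \int|b_\alpha|\le Ce^{-|\alpha|/C}.
\end{equation}
For a regular kernel take the tensor Chebyshev expansion on $\X$. By Bernstein's bound for holomorphic functions, $\sup_y|b_\alpha(y)|\le Ce^{-|\alpha|/C}$, and the reference measure on $\Y$ is finite because $g$ is a density bounded away from zero. For the Gaussian kernel suppose that $\X\subset[-R,R]^d$. Take $\phi_\alpha(x)=(x/R)^\alpha$ and $b_\alpha(y)=\mathsf N(y\mid0,I_d)\mathrm{He}_\alpha(y)R^{|\alpha|}/\alpha!$, where $\mathrm{He}_\alpha$ are the Hermite polynomials. Then $\int|b_\alpha|\le R^{|\alpha|}/\sqrt{\alpha!}$.

Given $P$, round $\int\phi_\alpha\,\ddr P$ to the nearest multiple $\mu_\alpha$ of $n^{-3}$, and put
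\[
\bar f=\sum_{|\alpha|\le q}\big(\mu_\alpha b_\alpha+n^{-3}|b_\alpha|\big)+\sum_{|\alpha|>q}|b_\alpha| .
\]
Then $f_P\le\bar f$, and $\int\bar f\le1+n^{-2}$ for $q=\lceil C\log n\rceil$ and large $n$. There are at most $(2n^3+3)^{(q+1)^d}$ such functions, so $H_n=O(\log^{d+1}n)$. Finally, for the Gaussian kernel $\log L_n\le C(1+\max_i\|y_i\|)$, which is $O(\sqrt{\log n})$ in probability.\qed

\subsection*{Proof of \emph{iii}:}
Use the Chebyshev expansion, whose coefficients are now bounded uniformly over $\Y_0$, and take $q=\lceil C\log n\rceil$. By Carath\'eodory's theorem there is a probability measure $P^*=\sum_{l=1}^Dw_l\delta_{x_l^*}$, with $D=(q+1)^d\ge2$, that gives the same integral as $\hat P$ to every $\phi_\alpha$ with $|\alpha|\le q$. Thus $|f_{P^*}(y_i)-c_i|\le1/n$ for all $i$.

Let $J=\lceil2D\log n\rceil$, and let $E$ be the event that $1/(2D)\le v_j\le1/D$ for all $j\le J$. On $E$, assign the weights $p_1,\ldots,p_J$ in turn to the atoms of $P^*$, each time choosing the atom $l(j)$ with the largest unfilled weight. Before step $j$ the total unfilled weight is $\prod_{j'<j}(1-v_{j'})$, and $p_j$ is at most $1/D$ times this amount. So no atom is ever overfilled, and the weight left after $J$ steps is at most $(1-1/(2D))^J\le1/n$.

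Given the weights, the probability that $\|x_j-x^*_{l(j)}\|\le1/n$ for all $j\le J$ is at least $n^{-CJ}$. The kernel is bounded and Lipschitz in $x$, uniformly over $\Y_0$, so on this event $|f_P(y_i)-c_i|\le C/n$. Since the $c_i$ are bounded away from zero, $\prod_ir_i(P)\ge e^{-C}$ for large $n$. Hence
\[
\Lambda\le-\log\Pi(E)+CJ\log n ,\qquad J\log n=O(\log^{d+2}n).
\]

It remains to check that $\Pi(E)\ge n^{-CJ}$. Suppose that $v\sim\Be(b,b')$ with $b$ fixed and $1/C\le b'\le CJ$. The Beta function at $(b,b')$ is bounded, and $(1-v)^{b'}\ge e^{-2b'/D}\ge n^{-C}$ for $v\le1/D$. So $v$ falls in $[1/(2D),1/D]$ with probability at least $n^{-C}$. This settles the Dirichlet, Pitman--Yor and geometric processes. For mixtures of finite mixtures, condition on $m=J+1$, which has probability at least $n^{-CJ}$. For the exchangeable stick-breaking process with total mass $\vartheta$, condition on $v_1=\cdots=v_J$. This has probability $\prod_{j<J}j/(\vartheta+j)\ge J^{-C}$, and the common value then has the Beta base distribution.\qed

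\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

\subsection*{Proof of \emph{i}:}
Let $p=(\log n)/n$. With probability $1/2$ let $P$ have a single atom, and otherwise two atoms with weights $1-p$ and $p$. The data carry no information. For $F=\mathbf 1\{m=2\}$ we have $\Var(F)=1/4$, while predicting $F$ by the indicator that $\rho$ has two blocks gives
\[
\clE_\con(F)\le\tfrac12\{(1-p)^n+p^n\}\le1/n .
\]
Thus $T_\con(1/20)\ge n/5$.

Now let the sample size be $N\in[n,n+n/\log n]$. The set $A$ of observations allocated to the atom of weight $p$ has law $(\delta_\emptyset+\mu)/2$, where $\mu$ includes each index independently with probability $p$. A function $G$ of the partition is a function of $A$. Expand it in the orthonormal product basis of $L^2(\mu)$, with coefficients $\hat G(I)$, $I\subset[N]$, and put $\mathcal D=\sum_I|I|\hat G(I)^2$. This is the Dirichlet form of single-site resampling under $\mu$. Since $\rho_{-i}$ is a function of $A\setminus\{i\}$, we have $\clE_\col(G)\ge\mathcal D/2$.

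The square of the basis function indexed by $I$ equals $\{p/(1-p)\}^{|I|}$ at $A=\emptyset$. By the Cauchy--Schwarz inequality, $\{G(\emptyset)-\mu(G)\}^2\le R\,\mathcal D$, where
\[
R=\sum_{k=1}^N\binom Nk\frac1k\Big(\frac p{1-p}\Big)^k\le\frac{2(1-p)^{-N}}{(N+1)p}=O\Big(\frac n{\log n}\Big).
\]
Here we used $1/k\le2/(k+1)$. Hence
\[
\Var(G)\le\tfrac12\Var_\mu(G)+\tfrac12\{G(\emptyset)-\mu(G)\}^2\le(1+R)\,\clE_\col(G),
\]
so that $T_\col(0)\le1+R$.

Finally, let $G$ be a function of $\theta_{[N]}$, and put $\bar G=\Esp[G\mid\rho]$ and $G_i=\Esp[G\mid\theta_{-i}]$. Given $\rho$ the distinct values are iid from $\nu$, so $\Esp[G_i\mid\rho]$ depends only on $\rho_{-i}$. Jensen's inequality gives $\clE_\col(\bar G)\le\sum_i\Esp(G-G_i)^2$. Together with $\Var(G)=\Esp\Var(G\mid\rho)+\Var(\bar G)$, this shows that $T_\mar(0)\le1+R$.\qed

\subsection*{Proof of \emph{ii}:}
Let $\nu$ be uniform on $[0,1]$ and $\Y=\{0,1\}$. Set $g(1\mid x)=L/(L+1)$ for $x<1/2$ and $g(1\mid x)=1/(L+1)$ otherwise, and let $(y_1,y_2)=(1,0)$. With probability $1-1/L$ let $P$ have one atom, and otherwise two atoms of weight $1/2$. Each update of the collapsed sampler redraws the entire partition, so $T_\col(0)=1$.

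The posterior weights of $m=1$ and $m=2$ are proportional to
\[
\frac{L-1}{(L+1)^2}\quad\text{and}\quad\frac1{2(L+1)^2}+\frac1{8L},
\]
and their ratio lies between $1/9$ and $9$ for $L\ge2$. While $m=1$, the partition used to draw the mixing distribution has at most one block. Such a partition is at least as likely under $m=1$ as under $m=2$, and the likelihood of its data does not depend on $m$. Each draw therefore has $m=2$ with probability at most $1/L$, and at least $L$ draws are needed on average.\qed

\end{document}
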